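\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PX}{\mathcal{P}(\mathcal{X})}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Short Proof of the Analyticity of Entropy Rates of Continuous-State Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tadi\'c and Doucet showed that the entropy and relative entropy rates of a mixing, analytically parameterized continuous-state hidden Markov model are real-analytic. We give a short, self-contained proof of their two theorems. It needs no stability or ergodicity property of complex-valued filters or kernels. Convergence of the entropies is studied at real parameters, and the only substantial fact required at complex parameters is that the likelihood does not vanish. The maximum principle then yields both theorems at once.
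\end{abstract}

\section{Introduction}

A hidden Markov model describes a time series as a sequence of noisy measurements of a Markov chain \cite{cmr}. Two limits summarize its long-run behavior. The entropy rate is the information carried by one observation, and the relative entropy rate is the cost, per observation, of using the model for data generated by another one. The regularity of these limits matters in statistics: their analyticity in the model parameters underlies the convergence analysis of recursive maximum likelihood estimation in \cite{tadic}.

For finitely many hidden states, the entropy rate was shown to be analytic by Han and Marcus \cite{hm1}, \cite{hm2}, following work on Lyapunov exponents by Ruelle \cite{ruelle} and Peres \cite{peres}. Tadi\'c and Doucet \cite{td} proved that both rates are analytic for continuous state-spaces. The proofs in \cite{hm1}, \cite{hm2}, \cite{td} extend the optimal filter to complex parameters and show that the extension still forgets its initial condition exponentially fast. Positivity is lost in the extension, and most of the work goes into compensating for this.

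Here we prove the theorems of \cite{td} without that step. The argument has three parts.
\begin{enumerate}
\item At real parameters, the increments of the expected log-likelihood of $n$ observations converge geometrically.
\item The likelihood has no zeros in a complex vicinity of the parameter set that is independent of $n$ and of the data. So the expected log-likelihood has an analytic continuation, with a crude bound $D^n$.
\item By the maximum principle, geometric convergence at real points and a bound $D^n$ at complex points imply convergence in a smaller complex vicinity, however large $D$ is.
\end{enumerate}
The first two parts come from the same source, Doeblin's condition for the hidden chain conditioned on the observations.

Section \ref{s:main} states the theorems and compares the proof with earlier work. Section \ref{s:example} shows by example that a finiteness condition used tacitly in \cite{td} cannot be dropped. The three parts above are carried out in Sections \ref{s:real}, \ref{s:complex} and \ref{s:proof}, the last with the help of a lemma proved in the Appendix.

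\section{Main Results}\label{s:main}

We keep the setting and notation of \cite{td}. Let $\X\subseteq\mathbb{R}^{d_x}$ and $\Y\subseteq\mathbb{R}^{d_y}$ be Borel sets, and write $\PX$ for the probability measures on $\X$. All functions are Borel measurable in their state and observation arguments. The true system is a hidden Markov model $\{(X_n,Y_n)\}_{n\ge0}$ with an arbitrary initial law: given the past, $(X_{n+1},Y_{n+1})$ has law $P(X_n,\dd x)Q(x,\dd y)$, where $P$ and $Q$ are Markov kernels.

The candidate models are indexed by an open set $\Theta\subset\mathbb{R}^d$. Let $\mu$ be a finite measure on $\X$ and $\nu$ a measure on $\Y$. For $\theta\in\Theta$ and $x\in\X$, let $p_\theta(\cdot|x)$ and $q_\theta(\cdot|x)$ be probability densities with respect to $\mu$ and $\nu$, and put
\[
r_\theta(y,x'|x)=q_\theta(y|x')p_\theta(x'|x).
\]
We denote by $\{(X_n^{\theta,\lambda},Y_n^{\theta,\lambda})\}_{n\ge0}$ the hidden Markov model with these densities whose initial state has law $\lambda\in\PX$. Its likelihood, i.e., the density of $Y_{1:n}^{\theta,\lambda}$, is
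\begin{equation}\label{e:lik}
q_\theta^n(y_{1:n}|\lambda)=\int\cdots\int\prod_{k=1}^n r_\theta(y_k,x_k|x_{k-1})\,
\mu(\dd x_n)\cdots\mu(\dd x_1)\lambda(\dd x_0).
\end{equation}
The quantities of interest are
\[
l_n(\theta,\lambda)=\frac1n E\log q_\theta^n(Y_{1:n}|\lambda),
\qquad
h_n(\theta,\lambda)=-\frac1n E\log q_\theta^n\big(Y_{1:n}^{\theta,\lambda}\big|\lambda\big).
\]
The limit of $h_n$ is the entropy rate of the candidate model. The limit of $l_n$ is the log-likelihood rate. It differs from the relative entropy rate, when the latter exists, by a sign and a constant independent of $\theta$.

Let $V_s(\theta)$ be the open Euclidean ball in $\mathbb{C}^d$ with center $\theta$ and radius $s$, and let $V_s(\Theta)=\bigcup_{\theta\in\Theta}V_s(\theta)$. The five assumptions of \cite{td}, in their original order, read as follows.

\begin{assumption}\label{a:mix}
For some $\varepsilon\in(0,1)$ and some finite measures $\lambda_\theta(\cdot|y)$ on $\X$,
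\[
\varepsilon\lambda_\theta(B|y)\le\int_B r_\theta(y,x'|x)\mu(\dd x')\le\varepsilon^{-1}\lambda_\theta(B|y)
\]
whenever $\theta\in\Theta$, $x\in\X$, $y\in\Y$ and $B\subseteq\X$ is Borel.
\end{assumption}

\begin{assumption}\label{a:an}
For some $\delta\in(0,1)$, there are complex-valued functions $\hat r_\eta(y,x'|x)$ and $\varphi_\eta(y)\neq0$, analytic in $\eta\in V_\delta(\Theta)$, such that $\hat r_\theta=r_\theta$ for $\theta\in\Theta$ and
\[
|\hat r_\eta(y,x'|x)|\le|\varphi_\eta(y)|\le\phi(y),
\qquad
\big|\log|\varphi_\eta(y)|\big|\le\psi(y)
\]
for $\eta\in V_\delta(\Theta)$, $x,x'\in\X$, $y\in\Y$. Here $\phi,\psi:\Y\to(0,\infty)$ and $\int\phi\,\dd\nu<\infty$.
\end{assumption}

\begin{assumption}\label{a:low}
For some $\gamma\in(0,1)$, the bound $\int r_\theta(y,x'|x)\mu(\dd x')\ge\gamma|\varphi_\theta(y)|$ holds whenever $\theta\in\Theta$, $x\in\X$, $y\in\Y$.
\end{assumption}

\begin{assumption}\label{a:int}
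The product $\psi\phi$ is $\nu$-integrable.
\end{assumption}

\begin{assumption}\label{a:true}
For some $K\ge1$, $\rho\in(0,1)$ and $\pi\in\PX$,
\[
\int\psi(y)Q(x,\dd y)\le K,\qquad |P^n(x,B)-\pi(B)|\le K\rho^n
\]
whenever $x\in\X$, $n\ge0$ and $B\subseteq\X$ is Borel.
\end{assumption}

Assumption \ref{a:mix} provides Doeblin's condition (Lemma \ref{l:doeblin}). Assumptions \ref{a:an} and \ref{a:low} make a small complex change of the parameter a small perturbation of the conditioned chain (Lemma \ref{l:zero}). Assumptions \ref{a:int} and \ref{a:true} are needed only when we average over the observations. We prove both main theorems of \cite{td}.

\begin{theorem}\label{t:l}
Under Assumptions \ref{a:mix}--\ref{a:low} and \ref{a:true}, the limit $l(\theta)=\lim_{n\to\infty}l_n(\theta,\lambda)$ exists in $\mathbb{R}$ for every $\theta\in\Theta$ and $\lambda\in\PX$. It does not depend on $\lambda$ and is real-analytic on $\Theta$.
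\end{theorem}

\begin{theorem}\label{t:h}
Under Assumptions \ref{a:mix}--\ref{a:int}, the limit $h(\theta)=\lim_{n\to\infty}h_n(\theta,\lambda)$ exists in $\mathbb{R}$ for every $\theta\in\Theta$ and $\lambda\in\PX$. It does not depend on $\lambda$ and is real-analytic on $\Theta$.
\end{theorem}

\begin{remark}
The finiteness of $\mu$ is not listed among the hypotheses of \cite{td}, but it is used throughout the proofs there, beginning with the first display in the proof of Lemma V.2. Both theorems are false without it (Section \ref{s:example}).
\end{remark}

The only earlier proof of these theorems known to us is that of \cite{td}. It quotes the stability of the real filter from the literature and then proceeds through twelve lemmas. These show that the complex transition kernel is geometrically ergodic, that the complex filter stays near the probability measures, that it contracts there, and that the contraction outweighs the growth of the complex weights. The finite-state proofs in \cite{hm1}, \cite{hm2} also rest on contraction of the complex filter, as does the variant based on a complex Hilbert metric \cite{hmp}. General contraction principles for complex cones are due to Rugh \cite{rugh} and Dubois \cite{dubois}. Of the four steps just listed, only the second has a counterpart below. It is the single inequality (\ref{e:cone}), which says that certain linear operators preserve an elementary complex cone.

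The separate ingredients of our proof have well-known origins. Section \ref{s:real} is classical and is included to keep the paper self-contained. Geometric convergence of conditional entropies goes back to Birch \cite{birch}, and the use of Doeblin's condition for the conditioned chain is taken from filtering theory \cite{dg}, \cite{dmr}, \cite{cmr}. Deducing analyticity from the absence of zeros is the idea of Yang and Lee \cite{yl}, and deducing the absence of zeros from mixing is familiar for spin systems \cite{ds}, \cite{ss}. Lemma A is a form of Bernstein's theorem on geometrically convergent polynomial series \cite{bernstein}, and its proof is an explicit case of the two-constants theorem \cite{ransford}. Our contribution is to combine these ideas so that no asymptotic analysis of the complex model is needed.

\section{Example: Infinite Reference Measure}\label{s:example}

This section justifies the remark above and is not used later. Write $1-\sqrt{1-t}=\sum_{k\ge1}c_kt^k$ for $t\in[0,1]$, so that $c_k>0$ and $\sum_kc_k=1$. Take $\Theta=(-1/2,1/2)$, $\X=\mathbb{Z}\setminus\{0\}$ with $\mu(\{k\})=3^{|k|}$, and $\Y=\{0,1\}$ with the counting measure. For $k\ge1$, set
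\begin{align*}
p_\theta(k|x)&=3^{-k}c_k\big(1-(1-\theta^2)^k\big), & q_\theta(1|k)&=1/2,\\
p_\theta(-k|x)&=3^{-k}c_k(1-\theta^2)^k, & q_\theta(1|-k)&=1/4.
\end{align*}
The densities $p_\theta(\cdot|x)$ do not depend on $x$, and they are polynomials in $\theta$ bounded by one on the complex unit disc. Hence Assumptions \ref{a:mix}--\ref{a:int} hold with $\delta=1/2$, $\gamma=1/4$ and $\varphi_\eta=\phi=\psi=1$. Assumption \ref{a:true} holds if the true states are i.i.d.\ and $Y_n\equiv1$.

For $n\ge1$, the candidate states are i.i.d.\ and positive with probability $|\theta|$. The candidate observations are therefore i.i.d.\ Bernoulli with mean $(1+|\theta|)/4$. Thus $l(\theta)$ is the logarithm of this number and $h(\theta)$ is its binary entropy. Neither is differentiable at $\theta=0$.

\section{Results Related to Real Parameters}\label{s:real}

In this section, we show that the increments of $nl_n$ and $nh_n$ converge geometrically. From now on, Assumptions \ref{a:mix}--\ref{a:low} are in force, and
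\[
\kappa=\varepsilon^2,\qquad M=\mu(\X)<\infty,\qquad c=|\log\gamma|+|\log M|.
\]
For a bounded function $f$ on $\X$, we write $\|f\|=\sup|f|$, $\lambda(f)=\int f\,\dd\lambda$ and, if $f$ is real, $\osc f=\sup f-\inf f$. For $\eta\in V_\delta(\Theta)$, define
\[
R_{\eta,y}f(x)=\int\hat r_\eta(y,x'|x)f(x')\mu(\dd x'),
\qquad
q_\eta^n(y_{1:n}|\lambda)=\lambda(R_{\eta,y_1}\cdots R_{\eta,y_n}1).
\]
This extends (\ref{e:lik}). An empty product of operators is the identity, so $q_\eta^0=1$. Assumptions \ref{a:an} and \ref{a:low} give
\begin{equation}\label{e:size}
\|R_{\eta,y}f\|\le M|\varphi_\eta(y)|\,\|f\|,
\qquad
R_{\theta,y}1\ge\gamma|\varphi_\theta(y)|>0\quad(\theta\in\Theta).
\end{equation}
In particular, $\gamma\le M$.

Call a Markov kernel $S$ on $\X$ a \emph{Doeblin kernel} if there is $\sigma\in\PX$ with $S(x,\cdot)\ge\kappa\sigma$ for all $x$. Then $S(x,\cdot)-\kappa\sigma$ is a positive measure of mass $1-\kappa$. Hence
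\begin{equation}\label{e:doeblin}
\|Sf-\kappa\sigma(f)\|\le(1-\kappa)\|f\|,
\qquad
\osc Sf\le(1-\kappa)\osc f
\end{equation}
for complex and real $f$, respectively.

Given $\theta\in\Theta$ and $y_{1:n}\in\Y^n$, define
\[
b_n=1,\qquad b_{k-1}=R_{\theta,y_k}b_k,\qquad
S_kf=\frac{R_{\theta,y_k}(b_kf)}{b_{k-1}}\qquad(1\le k\le n).
\]
By (\ref{e:size}), each $b_k$ is bounded above and bounded away from zero. The $S_k$ are Markov kernels; they are the transition kernels of the hidden chain conditioned on $y_{1:n}$. Their products telescope:
\begin{equation}\label{e:tele}
R_{\theta,y_{k+1}}\cdots R_{\theta,y_n}f=b_k\,S_{k+1}\cdots S_nf\qquad(0\le k\le n).
\end{equation}

\begin{lemma}\label{l:doeblin}
(i) If $f\ge0$ is bounded, then $\inf R_{\theta,y}f\ge\kappa\sup R_{\theta,y}f$. In particular, $\inf b_k\ge\kappa\sup b_k$.

(ii) $S_1,\dots,S_n$ and $P_\theta(x,\dd x')=p_\theta(x'|x)\mu(\dd x')$ are Doeblin kernels.
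\end{lemma}

\begin{proof}
For $f\ge0$, Assumption \ref{a:mix} gives $\varepsilon\lambda_\theta(f|y)\le R_{\theta,y}f\le\varepsilon^{-1}\lambda_\theta(f|y)$. This implies (i), and also
\[
S_kf\ge\kappa\,\frac{\lambda_\theta(b_kf|y_k)}{\lambda_\theta(b_k|y_k)},
\]
so $S_k$ is a Doeblin kernel. Fix $x_0\in\X$. Integrating $R_{\theta,y}f(x)\ge\kappa R_{\theta,y}f(x_0)$ against $\nu(\dd y)$ gives $P_\theta(x,\cdot)\ge\kappa P_\theta(x_0,\cdot)$. (Tonelli's theorem applies: $\nu$ is $\sigma$-finite because $\phi>0$ is integrable.)
\end{proof}

For $n\ge0$, denote the logarithm of the predictive density by
\[
G_\theta^n(y_{1:n+1}|\lambda)=\log\frac{q_\theta^{n+1}(y_{1:n+1}|\lambda)}{q_\theta^n(y_{1:n}|\lambda)}.
\]

\begin{lemma}\label{l:forget}
For $\theta\in\Theta$, $\lambda,\lambda'\in\PX$, $n\ge m\ge0$ and $y_{1:n+1}\in\Y^{n+1}$,
\[
|G_\theta^n(y_{1:n+1}|\lambda)|\le c+\psi(y_{n+1}),
\qquad
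|G_\theta^n(y_{1:n+1}|\lambda)-G_\theta^m(y_{n-m+1:n+1}|\lambda')|\le\frac{(1-\kappa)^m}{\kappa}.
\]
\end{lemma}

\begin{proof}
Let $w=R_{\theta,y_{n+1}}1$ and $v=S_{n-m+1}\cdots S_nw$. By (\ref{e:tele}), the two predictive densities being compared are
\[
\frac{\lambda(b_0\,S_1\cdots S_{n-m}v)}{\lambda(b_0)}
\qquad\text{and}\qquad
\frac{\lambda'(b_{n-m}v)}{\lambda'(b_{n-m})}.
\]
Both lie in $[\inf v,\sup v]\subseteq[\inf w,\sup w]$. The first bound now follows from (\ref{e:size}). The second follows from (\ref{e:doeblin}) and Lemma \ref{l:doeblin}, since
\[
\log\frac{\sup v}{\inf v}\le\frac{\osc v}{\inf v}\le\frac{(1-\kappa)^m\sup w}{\inf w}\le\frac{(1-\kappa)^m}{\kappa}.\qedhere
\]
\end{proof}

We treat the two theorems together. In \emph{case} (L), Assumption \ref{a:true} holds and $a_n=nl_n$. In \emph{case} (H), Assumption \ref{a:int} holds and $a_n=-nh_n$.

\begin{lemma}\label{l:real}
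In either case, $a_n$ is finite, and there are $C_1<\infty$, $\alpha\in(0,1)$ and $a:\Theta\to\mathbb{R}$ such that
\[
|a_{n+1}(\theta,\lambda)-a_n(\theta,\lambda)-a(\theta)|\le C_1\alpha^n
\]
for all $\theta\in\Theta$, $\lambda\in\PX$, $n\ge1$.
\end{lemma}

\begin{proof}
Let $\{(\tilde X_n,\tilde Y_n)\}$ be the process generating the data, i.e., $\{(X_n,Y_n)\}$ in case (L) and $\{(X_n^{\theta,\lambda},Y_n^{\theta,\lambda})\}$ in case (H). Let $T$ be its state kernel ($P$ or $P_\theta$), and let $E_x$ denote expectation when it starts from state $x$. There are $L<\infty$ and $\beta\in[1-\kappa,1)$, independent of $\theta$, such that
\begin{equation}\label{e:data}
E_x\psi(\tilde Y_k)\le L,\qquad \osc T^mf\le L\beta^m\|f\|
\end{equation}
for $x\in\X$, $k\ge1$, $m\ge0$ and bounded real $f$. In case (L), this follows from Assumption \ref{a:true}. In case (H), it follows from $\iint\psi(y)r_\theta(y,x'|x)\mu(\dd x')\nu(\dd y)\le M\int\psi\phi\,\dd\nu$, Lemma \ref{l:doeblin} and (\ref{e:doeblin}). By Lemma \ref{l:forget} and (\ref{e:data}), each $G_\theta^k(\tilde Y_{1:k+1}|\lambda)$ is integrable. So $a_n$ is finite, and
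\[
\Delta_n(\theta,\lambda):=a_{n+1}(\theta,\lambda)-a_n(\theta,\lambda)=E\,G_\theta^n(\tilde Y_{1:n+1}|\lambda).
\]

Fix $\lambda_0\in\PX$ and put $u_m(x)=E_xG_\theta^m(\tilde Y_{1:m+1}|\lambda_0)$, so that $\|u_m\|\le c+L$. For $n\ge2m$, the Markov property gives
\[
E\,G_\theta^m(\tilde Y_{n-m+1:n+1}|\lambda_0)=E\,u_m(\tilde X_{n-m})=E\,(T^mu_m)(\tilde X_{n-2m}).
\]
By Lemma \ref{l:forget}, $\Delta_n(\theta,\lambda)$ is therefore within $\beta^m/\kappa$ of the interval $[\inf T^mu_m,\sup T^mu_m]$. This interval depends on neither $n$ nor $\lambda$, and its length is at most $L(c+L)\beta^m$. Hence
\[
|\Delta_n(\theta,\lambda)-\Delta_{n'}(\theta,\lambda')|\le\big(2/\kappa+L(c+L)\big)\beta^m
\]
for all $n,n'\ge2m$ and $\lambda,\lambda'\in\PX$. Thus $\Delta_n(\theta,\lambda)$ has a limit $a(\theta)$ independent of $\lambda$. Taking $m=\lfloor n/2\rfloor$ and letting $n'\to\infty$ gives the claim with $\alpha=\sqrt\beta$.
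\end{proof}

\section{Results Related to Complex Parameters}\label{s:complex}

In this section, $a_n$ is continued analytically to a ball independent of $n$. We use three textbook facts (see, e.g., \cite{titchmarsh}). The last two reduce to one variable on complex lines through $\theta$.
\begin{itemize}
\item An integral of functions analytic in $\eta$ is analytic if they have an integrable bound independent of $\eta$. In particular, $q_\eta^n(y_{1:n}|\lambda)$ is analytic on $V_\delta(\Theta)$.
\item (Schwarz) If $F$ is analytic and $|F|\le1$ on $V_s(\theta)$, then $|F(\eta)-F(\theta)|\le2\|\eta-\theta\|/s$ there.
\item (Borel--Carath\'eodory) If $F$ is analytic and $\operatorname{Re}F\le\Psi$ on $V_{2s}(\theta)$, and $|F(\theta)|\le\Psi$, then $|F|\le5\Psi$ on $V_s(\theta)$.
\end{itemize}

\begin{lemma}\label{l:zero}
Let $\delta_1=\delta\gamma\kappa^2/(12M)$. Then $q_\eta^n(y_{1:n}|\lambda)\neq0$ for all $\eta\in V_{\delta_1}(\Theta)$, $\lambda\in\PX$, $n\ge1$ and $y_{1:n}\in\Y^n$.
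\end{lemma}

\begin{proof}
Choose $\theta\in\Theta$ with $\|\eta-\theta\|<\delta_1$, and note that $\delta_1<\delta$. Let $b_k$, $S_k$ be the functions and kernels associated with $\theta$ and $y_{1:n}$. Define
\[
A_kf=\frac{\varphi_\theta(y_k)}{\varphi_\eta(y_k)}\cdot\frac{R_{\eta,y_k}(b_kf)}{b_{k-1}}.
\]
The Schwarz lemma gives $|\hat r_\eta/\varphi_\eta-r_\theta/\varphi_\theta|\le2\delta_1/\delta$, and (\ref{e:size}) gives $b_{k-1}\ge\gamma|\varphi_\theta(y_k)|\inf b_k$. By Lemma \ref{l:doeblin}(i),
\begin{equation}\label{e:pert}
\|A_kf-S_kf\|\le\frac{2\delta_1}{\delta}\cdot\frac{M\sup b_k}{\gamma\inf b_k}\,\|f\|\le\frac{\kappa}{6}\|f\|.
\end{equation}

We claim that each $A_k$ maps the set
\[
\mathcal{C}=\big\{z(1+g):\ z\in\mathbb{C}\setminus\{0\},\ g:\X\to\mathbb{C},\ \|g\|\le1/2\big\}
\]
into itself. By linearity, it suffices to consider $1+g$. Let $\sigma_k$ be the measure in Doeblin's condition for $S_k$, and put $z=1+\kappa\sigma_k(g)$. Then $|z|\ge1-\kappa/2>0$. Since $S_k1=1$ and $\|1+g\|\le3/2$, (\ref{e:doeblin}) and (\ref{e:pert}) give
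\begin{equation}\label{e:cone}
\|A_k(1+g)-z\|\le\|S_kg-\kappa\sigma_k(g)\|+\frac\kappa4\le\frac{1-\kappa}{2}+\frac\kappa4\le\frac{|z|}{2}.
\end{equation}
This proves the claim.

It follows that $A_1\cdots A_n1=z(1+g)$ for some $z\neq0$ and $\|g\|\le1/2$. The product telescopes as in (\ref{e:tele}), so
\[
q_\eta^n(y_{1:n}|\lambda)=z\,\lambda\big(b_0(1+g)\big)\prod_{k=1}^n\frac{\varphi_\eta(y_k)}{\varphi_\theta(y_k)}.
\]
This is non-zero because $|\lambda(b_0(1+g))|\ge\lambda(b_0)/2>0$.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\theta_0\in\Theta$ and $\lambda\in\PX$. Choose $s\in(0,\delta_1/2]$ with $V_{2s}(\theta_0)\cap\mathbb{R}^d\subseteq\Theta$. In either of the cases (L) and (H), there is $D\ge1$ such that, for every $n\ge1$, $a_n(\cdot,\lambda)$ has an analytic continuation $\hat a_n$ to $V_s(\theta_0)$ with $|\hat a_n|\le D^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:zero}, $q_\eta^n(y_{1:n}|\lambda)$ has an analytic logarithm $\Lambda_\eta(y_{1:n})$ on the ball $V_{2s}(\theta_0)$ which is real at $\theta_0$. It is obtained by integrating the logarithmic derivative along the segment from $\theta_0$ to $\eta$. Hence it is measurable in $y_{1:n}$, and it is the ordinary logarithm at real $\eta$.

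Put $\Psi=\sum_{k=1}^n(c+\psi(y_k))$. By (\ref{e:size}), $\operatorname{Re}\Lambda_\eta=\log|q_\eta^n|\le\Psi$ and $|\Lambda_{\theta_0}|\le\Psi$. The Borel--Carath\'eodory inequality gives $|\Lambda_\eta|\le5\Psi$ on $V_s(\theta_0)$. In cases (L) and (H), respectively, set
\[
\hat a_n(\eta)=E\,\Lambda_\eta(Y_{1:n}),
\qquad
\hat a_n(\eta)=\int\Lambda_\eta(y_{1:n})\,q_\eta^n(y_{1:n}|\lambda)\,\nu^{\otimes n}(\dd y_{1:n}).
\]
These agree with $a_n(\cdot,\lambda)$ at real points. The integrands are dominated by $5\Psi$ and $5\Psi M^n\prod_{k=1}^n\phi(y_k)$, whose integrals are at most
\[
5n(c+K)\qquad\text{and}\qquad
5nM^n\Big(\int\phi\,\dd\nu\Big)^{n-1}\int(c+\psi)\phi\,\dd\nu.
\]
So $\hat a_n$ is analytic, and it is bounded by $D^n$ for a sufficiently large $D$.
\end{proof}

\section{Proof of Main Results}\label{s:proof}

\begin{proof}[\rm\bf Proof of Theorems \ref{t:l} and \ref{t:h}]
Theorem \ref{t:l} is case (L), with $l=a$, and Theorem \ref{t:h} is case (H), with $h=-a$. By Lemma \ref{l:real}, $a_n(\theta,\lambda)/n\to a(\theta)$ for all $\theta$ and $\lambda$. It remains to show that $a$ is analytic near any given $\theta_0\in\Theta$.

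Fix $\lambda$, take $s$, $D$ and $\hat a_n$ from Lemma \ref{l:growth}, and put
\[
f_n=\hat a_{n+2}-2\hat a_{n+1}+\hat a_n.
\]
Then $|f_n|\le4D^{n+2}$ on $V_s(\theta_0)$. At the real points of this ball, Lemma \ref{l:real} gives $|f_n|\le2C_1\alpha^n$ and
\[
a=\hat a_2-\hat a_1+\sum_{n\ge1}f_n.
\]
By Lemma A (see the Appendix), the series converges uniformly on a complex ball centered at $\theta_0$. Its sum is analytic there, so $a$ is real-analytic at $\theta_0$.
\end{proof}

\section*{Appendix}

The following lemma carries convergence from real to complex parameters.

\begin{lemmaA}
Let $\theta_0\in\mathbb{R}^d$, $s,C>0$ and $0<\alpha<1\le D$. Let $f_1,f_2,\dots$ be analytic on $V_s(\theta_0)$, with $|f_n|\le CD^n$ on this ball and $|f_n|\le C\alpha^n$ at its real points. Then $\sum_nf_n$ converges uniformly on $V_{s'}(\theta_0)$ for some $s'>0$.
\end{lemmaA}

\begin{proof}
Put $\tau=\log(D/\alpha)>0$, choose $t\in(0,1)$ with $\alpha e^{2\tau t}<1$, and let $s'=ts/2$. Any $\eta\in V_{s'}(\theta_0)$ can be written as $\theta+itv$, where $\theta,v\in\mathbb{R}^d$, $\|\theta-\theta_0\|<s/2$ and $\|v\|<s/2$. The function
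\[
F(z)=f_n(\theta+zv)\exp\big(n\tau(2iz-z^2)\big)
\]
is analytic on a neighborhood of the half-disc $\{|z|\le1,\ \operatorname{Im}z\ge0\}$. On the diameter, $\theta+zv$ is real and $\operatorname{Re}(2iz-z^2)\le0$, so $|F|\le C\alpha^n$. On the arc $z=e^{i\omega}$, $0\le\omega\le\pi$, we have
\[
\operatorname{Re}(2iz-z^2)=-1-2\sin\omega\,(1-\sin\omega)\le-1,
\]
so $|F|\le CD^ne^{-n\tau}=C\alpha^n$ there as well. By the maximum principle, $|F(it)|\le C\alpha^n$. Hence
\[
|f_n(\eta)|\le C\alpha^ne^{n\tau(2t-t^2)}\le C\big(\alpha e^{2\tau t}\big)^n,
\]
which is summable and independent of $\eta$.
\end{proof}

\end{document}
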